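\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\sumstar{\sideset{}{^*}\sum}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\title[Signs of products of twisted central $L$-values]{Signs of products of twisted central $L$-values without high moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\ne g$ be weight $2$ newforms with the same level and root number. Bui, Evans, Lester and Pratt showed that $L(\frac12,f\otimes\chi)L(\frac12,g\otimes\overline\chi)$ takes each sign for $\gg q^{1/4-\delta}$ characters $\chi$ modulo a prime $q$, and for a positive proportion of them under the Generalized Riemann Hypothesis. We give a short proof of these results and of their quantitative refinement. A new mollifier, which obeys a pointwise inequality with no exceptional set, lets us work with twisted second moments alone. The Riemann Hypothesis is then needed only for the twists of one of the two forms.
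\end{abstract}

\maketitle

\section{Introduction}

Most work on central values in a family of $L$-functions concerns their vanishing or their size. When the values are real but the $L$-functions are not self-dual, one can also ask about their signs.

Let $f$ be a weight $2$ newform on $\Gamma_0(N)$, and let $\chi$ be a primitive character modulo a prime $q\nmid N$. For $\re(s)>1$ put
\[
L(s,f\otimes\chi)=\sum_{n\ge1}\frac{\lambda_f(n)\chi(n)}{n^s}=\prod_p\prod_{i=1,2}\Big(1-\frac{\alpha_{f,i}(p)\chi(p)}{p^s}\Big)^{-1}.
\]
The $\lambda_f(n)$ are real and $|\alpha_{f,i}(p)|\le1$, so that $|\lambda_f(p)|\le2$. Non-vanishing of $L(\frac12,f\otimes\chi)$ was studied by Chinta \cite{Chi}. Blomer et al.\ \cite{BFK} evaluated the twisted second moment of this family with a power saving. Bui, Evans, Lester and Pratt used that formula to study the joint distribution of the central values attached to two forms \cite{BELP1}, and more recently the sign of their product \cite{BELP2}. The purpose of this note is to give a simpler proof of the theorems of \cite{BELP2}.

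\subsection{Main results}
Fix $N$ and two distinct weight $2$ newforms $f,g$ on $\Gamma_0(N)$, with root numbers $\eps(f),\eps(g)\in\{\pm1\}$. The prime $q$ is always sufficiently large, and $\sum^*_\chi$ runs over the $q-2$ primitive characters modulo $q$. For $h\in\{f,g\}$ write $L_h(\chi)=L(\frac12,h\otimes\chi)$, and let
\[
L(\chi)=L(\tfrac12,f\otimes\chi)L(\tfrac12,g\otimes\overline\chi)=L_f(\chi)\overline{L_g(\chi)}.
\]
The functional equation \cite[Lemma 2.1]{BFK} gives $L(\chi)=\eps(f)\eps(g)\overline{L(\chi)}$. Thus $L(\chi)$ is real when $\eps(f)\eps(g)=1$, and we then set
\[
S_\pm=\{\chi \bmod q\ \text{primitive}:\ \pm L(\chi)>0\}.
\]
Every statement involving $\pm$ is asserted for both signs.

\begin{theorem}\label{thm0}
If $\eps(f)\eps(g)=1$, then $|S_\pm|\gg_\delta q^{1/4-\delta}$ for every $\delta>0$.
\end{theorem}

By \emph{GRH for the twists of $f$} we mean the Riemann Hypothesis for $L(s,f\otimes\chi)$ for all primitive $\chi$ modulo $q$.

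\begin{theorem}\label{thm1}
If $\eps(f)\eps(g)=1$ and GRH holds for the twists of $f$, then $|S_\pm|\gg q$.
\end{theorem}

The values may also be kept away from zero.

\begin{theorem}\label{thm2}
Under the hypotheses of Theorem \ref{thm1}, there is a constant $c=c(N)>0$ for which
\[
\#\Big\{\chi \bmod q\ \mathrm{primitive}:\ \pm L(\chi)>\exp\big(-c\sqrt{\log\log q}\big)\Big\}\gg q.
\]
\end{theorem}

\begin{remark}
These are Theorems 1.1, 1.3 and 1.5 of \cite{BELP2}, the last two under a weaker hypothesis. In \cite{BELP2} the Riemann Hypothesis is also assumed for $L(s,\chi)$ and for the twists of $g$, $\operatorname{sym}^2f$ and $\operatorname{sym}^2g$. As there, the results hold for $iL(\chi)$ when $\eps(f)\eps(g)=-1$; see Remark \ref{rem:minus}.
\end{remark}

\subsection{Main propositions}
Fix a sufficiently large integer $\ell\ge N$, depending only on $N$, and a real number $0<\eta\le1/5000$. Unless stated otherwise, implied constants may depend on $N$, $\ell$ and $\eta$. Put $x=q^{\eta/(12\ell)}$ and let $I$ be the set of primes in $(\ell,x]$. For $j\ge1$ let
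\[
x_j=x^{2^{1-j}},\qquad I_j=I\cap(x_{j+1},x_j],\qquad \ell_j=\ell j^2.
\]
For $h\in\{f,g\}$ define
\[
P_{h,j}(\chi)=\sum_{p\in I_j}\frac{\lambda_h(p)\chi(p)}{\sqrt p},\qquad P_h=\sum_{j\ge1}P_{h,j},\qquad Q_h=\sum_{j\ge1}\frac{|P_{h,j}|^2}{4\ell_j}.
\]
The mollifier and the mollified central value are
\[
M_h=\prod_{j\ge1}\Big(1-\frac{P_{h,j}}{2\ell_j}\Big)^{\ell_j},\qquad A_h=L_hM_h^2 .
\]
Only finitely many factors differ from $1$. Since $|1-P_{h,j}/(2\ell_j)|\le1+\pi(x_j)\le x_j$ and $\sum_j j^22^{1-j}=12$, we have
\begin{equation}\label{eq:length}
|M_h|\le\prod_{j\ge1}x_j^{\ell_j}=q^\eta .
\end{equation}
The reason for this choice of mollifier is that
\[
|1-w|^2=1-2\re w+|w|^2\le\exp(-2\re w+|w|^2)
\]
for every complex $w$. Taking $w=P_{h,j}/(2\ell_j)$, we obtain
\begin{equation}\label{eq:key}
|M_h|^2\le\exp(-\re P_h+Q_h),
\end{equation}
whatever the sizes of the $P_{h,j}$.

The first two propositions are unconditional.

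\begin{proposition}\label{prop1}
If $\eps(f)\eps(g)=1$, then
\[
\sum_{\chi\in S_\pm}|A_f(\chi)A_g(\chi)|\gg q.
\]
\end{proposition}

\begin{proposition}\label{prop2}
For $h\in\{f,g\}$,
\[
\sumstar_{\chi}|A_h(\chi)|^2\ll q.
\]
\end{proposition}

Under GRH we gain a logarithm. Write $\log^+t=\log\max(t,1)$.

\begin{proposition}\label{prop3}
If GRH holds for the twists of $f$, then
\[
\sumstar_{\chi}|A_f(\chi)|^2\log^+|A_f(\chi)|\ll q.
\]
\end{proposition}

\subsection{Discussion of the proofs and plan of the paper}
To pass from Proposition \ref{prop1} to a positive proportion, one must show that the sum is not carried by a few very large terms. In \cite{BELP2} this is done with a sharp bound for a mollified fourth moment. That bound rests on Harper's iterative method \cite{H}, and for its proof the reader is referred to \cite{LR,BELP1}.

Our main observation is that the much weaker Proposition \ref{prop3} suffices, and that it follows from the second moment. By \eqref{eq:key} and one application of Soundararajan's inequality \cite{S,Cha}, the function $\log|A_f|$ is bounded above, for every $\chi$, by a single short polynomial $R$ of bounded mean square. The average of $|A_f|^2R$ is a twisted second moment, given by the same formula that yields Proposition \ref{prop1}. No decomposition of the family is needed.

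The rest of the argument also shortens. Inequality \eqref{eq:key} reduces the large deviation estimates of \cite[Section 3]{BELP2} to Markov's inequality. By shifting the contour before summing over the mollifier, we only have to study the random model within $1/\log q$ of the central point. There Lemma \ref{lem:model} treats all primes at once, in place of the analysis of separate ranges in \cite[Section 4]{BELP2}.

Several ideas are borrowed. Detecting signs by comparing two mollified first moments is the strategy of \cite{BELP2}, and was used for Hardy's function by Gonek and Ivi\'c \cite{GI}. The random model follows \cite{BELP1}. Mollifiers built from blocks of primes are due to Radziwi{\l}{\l} and Soundararajan \cite{RS}; we replace their truncated Taylor series by Euler's approximation to the exponential. The closest precedents we know for Proposition \ref{prop3} concern $\zeta(s)$ under the Riemann Hypothesis. Radziwi{\l}{\l} \cite{R} used the twisted fourth moment to bound slightly higher moments, and Fazzari \cite{F} studied $\log|\zeta|$ under the weight $|\zeta|^2$. The advantage of a nonnegative weight is also noted in \cite[Section 1.4]{BELP1}.

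Besides classical facts on newforms and Rankin--Selberg convolutions, we quote three results: the twisted second moment \cite{BFK}, a subconvexity bound \cite{BH} (for Theorem \ref{thm0} only), and Soundararajan's inequality. All three also underlie \cite{BELP2}. The theorems are deduced from the propositions in Sections \ref{sec:2} and \ref{sec:3}, and the propositions are proved in Section \ref{sec:4}.

\medskip
\noindent\textbf{AI Disclosure:} This note was written by an AI system.

\section{Proof of Theorems \ref{thm0} and \ref{thm1}}\label{sec:2}

\begin{proof}[Proof of Theorem \ref{thm0} assuming Proposition \ref{prop1}]
Blomer and Harcos \cite[Theorem 2]{BH} proved that $L_h(\chi)\ll_\eps q^{3/8+\eps}$ for every $\eps>0$. With \eqref{eq:length} this gives $|A_fA_g|\ll q^{3/4+5\eta}$. Hence $|S_\pm|\gg q^{1/4-5\eta}$ by Proposition \ref{prop1}, and we take $\eta\le\delta/5$.
\end{proof}

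For the other two theorems we take $\eta=1/5000$. There are finitely many pairs $f,g$ of level $N$, so all constants then depend only on $N$.

\begin{proof}[Proof of Theorem \ref{thm1} assuming Propositions \ref{prop1}, \ref{prop2} and \ref{prop3}]
Choose a constant $\kappa>0$ such that the sums in Proposition \ref{prop1} are at least $2\kappa q$, and let
\[
T_\pm=\{\chi\in S_\pm:\ |A_f(\chi)A_g(\chi)|\ge\kappa\}.
\]
Then $\sum_{\chi\in T_\pm}|A_fA_g|\ge\kappa q$. By the Cauchy--Schwarz inequality and Proposition \ref{prop2} for $g$, it follows that $\sum_{\chi\in T_\pm}|A_f|^2\gg q$. On the other hand, for any $K>1$, Proposition \ref{prop3} gives
\[
\sum_{\chi\in T_\pm}|A_f|^2\le K^2|T_\pm|+\frac1{\log K}\sumstar_\chi|A_f|^2\log^+|A_f|=K^2|T_\pm|+O\Big(\frac q{\log K}\Big).
\]
Taking $K$ to be a large constant, we conclude that
\begin{equation}\label{eq:T}
|S_\pm|\ge|T_\pm|\gg q,
\end{equation}
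as required.
\end{proof}

\section{Proof of Theorem \ref{thm2} assuming the propositions}\label{sec:3}

Put $W=|P_f|+|P_g|+Q_f+Q_g$. For $\chi\in T_\pm$, inequality \eqref{eq:key} gives
\begin{equation}\label{eq:lower}
\pm L(\chi)\ge\kappa\,|M_f(\chi)M_g(\chi)|^{-2}\ge\kappa\, e^{-W(\chi)}.
\end{equation}
By Mertens' theorem, $\sum_{p\in I}1/p\ll\log\log q$, and $\sum_{p\in I_j}1/p\ll1$ uniformly in $j$. Since $x<q$, orthogonality of characters shows that $\sum^*_\chi|P_h|^2\ll q\log\log q$ and $\sum^*_\chi Q_h\ll q$. Therefore
\[
\sumstar_\chi W(\chi)\ll q\sqrt{\log\log q},
\]
and only $O(q/c)$ characters have $W(\chi)>\frac c2\sqrt{\log\log q}$. If $c$ is a large constant, then by \eqref{eq:T} these make up at most half of $T_\pm$. For the remaining $\chi\in T_\pm$ and large $q$, \eqref{eq:lower} gives $\pm L(\chi)>\exp(-c\sqrt{\log\log q})$. \qed

\section{Proofs of Propositions \ref{prop1}, \ref{prop2} and \ref{prop3}}\label{sec:4}

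In this section $h,k\in\{f,g\}$, and $h=k$ is allowed. We start from \cite[Theorem 5.1]{BFK}, which covers both equal and distinct forms, writing its weight function as a Mellin integral.

\begin{lemma}[Blomer et al.]\label{lem:BFK}
Let $a,b\le q^{1/1000}$ be positive integers coprime to $N$, and let
\[
D_{a,b}(s)=\sum_{am=bn}\frac{\lambda_h(m)\lambda_k(n)}{(mn)^{1/2+s}}.
\]
Then
\begin{multline*}
\frac1{q-2}\sumstar_\chi L_h(\chi)\overline{L_k(\chi)}\chi(a)\overline{\chi(b)}\\
=\frac1{2\pi i}\int_{(2)}\big(D_{a,b}(s)+\eps(h)\eps(k)D_{b,a}(s)\big)q^{2s}\Phi(s)\frac{ds}s+O\big((a+b)^{3/2}q^{-1/145}\big).
\end{multline*}
Here $\Phi$ depends only on $N$, is holomorphic and exponentially decaying in the strip $-\frac18\le\re(s)\le2$, and satisfies $\Phi(0)>0$.
\end{lemma}

There is no need to assume $(a,b)=1$, since cancelling a common factor changes neither the moment nor the main term.

We also use the following standard facts about the Rankin--Selberg series
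\[
Z(s)=\sum_{n\ge1}\frac{\lambda_h(n)\lambda_k(n)}{n^{1+2s}}=\prod_pZ_p(s);
\]
see \cite[Chapter 5]{IK} and \cite[Chapter 2]{BFK}, and \cite{Sh} for the non-vanishing. It continues holomorphically to $\re(s)\ge-\frac18$, with polynomial growth, apart from a simple pole at $s=0$ when $h=k$. If $h\ne k$, then $Z(0)\ne0$. Moreover, for $y\ge3$,
\begin{equation}\label{eq:RS}
\sum_{p\le y}\frac{\lambda_h(p)\lambda_k(p)}p=\mathbf 1_{h=k}\log\log y+O(1).
\end{equation}
Finally, the bound $|\lambda_h(p^m)|\le m+1$ gives, with an absolute constant,
\begin{equation}\label{eq:Zp}
Z_p(s)=1+\frac{\lambda_h(p)\lambda_k(p)}{p^{1+2s}}+O(p^{-3/2})\qquad(\re(s)\ge-\tfrac18).
\end{equation}

\subsection{Passage to a random model}
Let $X(p)$, for $p\in I$, be independent and uniform on the unit circle. Extend $X$ completely multiplicatively to the integers composed of primes in $I$. By a \emph{polynomial of height at most $H$} we mean a sum over such integers of the form
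\[
R(X)=\sum_{ab\le H}r(a,b)X(a)\overline{X(b)},\qquad\text{where}\quad\sum_{a,b}|r(a,b)|\le H.
\]
Its value at $X(p)=\chi(p)$ is written $R(\chi)$. Height is submultiplicative and is preserved by conjugation. We regard $P_h$, $Q_h$ and $M_h$ as polynomials. Then \eqref{eq:key} holds for every $X$, and the proof of \eqref{eq:length} shows that $M_h$ has height at most $q^\eta$.

For $\re(s)\ge-\frac18$ define
\begin{gather*}
F_h(s,X)=\prod_{p\in I}\prod_{i=1,2}\Big(1-\frac{\alpha_{h,i}(p)X(p)}{p^{1/2+s}}\Big)^{-1},\\
G(s,X)=F_h(s,X)F_k(s,\overline X),\qquad Z^I(s)=Z(s)\prod_{p\in I}Z_p(s)^{-1}.
\end{gather*}
Here $|Z_p(s)|\ge\frac12$ for $p\in I$, by \eqref{eq:Zp} and since $\ell$ is large.

\begin{lemma}\label{lem:transfer}
If $R$ has height at most $q^{1/1000}$, then
\begin{multline*}
\frac1{q-2}\sumstar_\chi L_h(\chi)\overline{L_k(\chi)}R(\chi)\\
=\Res_{s=0}\bigg(\frac{q^{2s}\Phi(s)Z^I(s)}s\,\E\Big[\big(G(s,X)+\eps(h)\eps(k)G(s,\overline X)\big)R(X)\Big]\bigg)+O(q^{-1/300}).
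\end{multline*}
\end{lemma}

\begin{proof}
Let $a,b$ be composed of primes in $I$. If $am=bn$, then $m$ and $n$ contain the same power of each prime outside $I$. Hence
\begin{equation}\label{eq:D}
D_{a,b}(s)=Z^I(s)\,\E\big[G(s,X)X(a)\overline{X(b)}\big],
\end{equation}
which continues $D_{a,b}$ to $\re(s)\ge-\frac18$. Since $X$ and $\overline X$ have the same distribution, $D_{b,a}(s)$ is given by the same formula with $G(s,\overline X)$ in place of $G(s,X)$.

The expectation in \eqref{eq:D} is a product over $p\in I$. The factor at $p$ equals $Z_p(s)$ if $p\nmid ab$, and in any case has modulus at most $(1-p^{-3/8})^{-4}\le2$. Thus
\[
|D_{a,b}(s)|\le|Z(s)|\prod_{p\mid ab}4\le ab\,|Z(s)|.
\]
In Lemma \ref{lem:BFK}, move the contour to $\re(s)=-\frac18$. The only possible pole is at $s=0$, and the new integral is $O(ab\,q^{-1/4})$. Now multiply by $r(a,b)$ and sum. With $H=q^{1/1000}$, the total error is $\ll H^{5/2}q^{-1/145}\le q^{-1/300}$.
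\end{proof}

\subsection{Two preparatory lemmas}
The first lemma says that $M_h^2$ nearly inverts the random Euler product. Put $B_h(s)=F_h(s,X)M_h(X)^2$.

\begin{lemma}\label{lem:model}
For $|s|\le1/\log q$ we have, with absolute implied constants,
\[
\E|B_h(s)|^4\le1+O(1/\ell)\qquad\text{and}\qquad\E|B_h(s)-1|^2\ll1/\ell .
\]
\end{lemma}

\begin{proof}
All constants in this proof are absolute. Let $v_j=\sum_{p\in I_j}\lambda_h(p)^2/p\ll1$. Expanding $P_{h,j}^m$ and using that multinomial coefficients are at most $m!$, we get $\E|P_{h,j}|^{2m}\le m!\,v_j^m$. So by independence
\begin{equation}\label{eq:Q}
\E\, e^{8Q_h}=\prod_j\E\exp\Big(\frac{2|P_{h,j}|^2}{\ell_j}\Big)\le\prod_j\Big(1-\frac{2v_j}{\ell j^2}\Big)^{-1}=1+O(1/\ell).
\end{equation}

Next write $F_h(s,X)e^{-P_h}=\prod_{p\in I}(1+u_p)$, where $u_p$ is a power series in $X(p)$ without constant term. Then $\E u_p=0$. Also
\[
\log(1+u_p)=\frac{\lambda_h(p)X(p)}{\sqrt p}(p^{-s}-1)+O\Big(\frac1p\Big),\qquad\text{so}\qquad u_p\ll\frac{\log p}{\sqrt p\log q}+\frac1p.
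\]
As $\log x\le(\log q)/\ell$, it follows that $\sum_{p\in I}\E|u_p|^2\ll1/\ell$. Since $|1+u_p|^8=1+8\re u_p+O(|u_p|^2)$, we obtain
\begin{equation}\label{eq:u}
\E|F_h(s,X)e^{-P_h}|^8=\prod_{p\in I}\big(1+O(\E|u_p|^2)\big)=1+O(1/\ell).
\end{equation}

By \eqref{eq:key} we have $|B_h(s)|\le|F_h(s,X)e^{-P_h}|\,e^{Q_h}$. The first claim now follows from \eqref{eq:Q}, \eqref{eq:u} and the Cauchy--Schwarz inequality. Finally, $B_h(s)$ is an absolutely convergent power series in the $X(p)$ with constant term $1$. Hence $\E B_h(s)=1$, and $\E|B_h(s)-1|^2=\E|B_h(s)|^2-1\ll1/\ell$.
\end{proof}

The second lemma is the source of the sign changes.

\begin{lemma}\label{lem:angle}
Let $\theta$ be the argument of $F_f(0,X)F_g(0,\overline X)$. For $r=\pm1,\pm2$ we have $\E\, e^{ir\theta}\to0$ as $q\to\infty$.
\end{lemma}

\begin{proof}
Taking logarithms of the Euler factors, we may write $\theta=\sum_{p\in I}\theta_p$, where
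\[
\theta_p=\frac{\lambda_f(p)-\lambda_g(p)}{\sqrt p}\im X(p)+O\Big(\frac1p\Big)
\]
depends only on $X(p)$ and changes sign when $X(p)$ is conjugated. Therefore
\[
\E\, e^{ir\theta}=\prod_{p\in I}\E\cos(r\theta_p)=\prod_{p\in I}\Big(1-\frac{r^2(\lambda_f(p)-\lambda_g(p))^2}{4p}+O(p^{-3/2})\Big).
\]
By \eqref{eq:RS} this is $O((\log x)^{-r^2/2})$.
\end{proof}

\subsection{Proofs of the propositions}

\begin{proof}[Proof of Proposition \ref{prop1}]
Take $(h,k)=(f,g)$, and write $G=G(0,X)=|G|e^{i\theta}$, so that $G(0,\overline X)=\overline G$. Since $Z$ has no pole, the residue in Lemma \ref{lem:transfer} equals $z\,\E[(G+\overline G)R]$, where $z=\Phi(0)Z^I(0)$. We have $|z|\asymp1$ by \eqref{eq:RS}, \eqref{eq:Zp} and the non-vanishing of $Z(0)$.

Let $M=M_f\overline{M_g}$ and $Y=GM^2=B_f(0)\overline{B_g(0)}$. Lemma \ref{lem:model} and the Cauchy--Schwarz inequality give $\E|Y-1|\ll\ell^{-1/2}$. Moreover,
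\begin{equation}\label{eq:identities}
(G+\overline G)M^2=Y(1+e^{-2i\theta}),\qquad(G+\overline G)|M|^2=|Y|(e^{i\theta}+e^{-i\theta}).
\end{equation}
Both $M^2$ and $|M|^2$ have height at most $q^{4\eta}$. So Lemmas \ref{lem:transfer} and \ref{lem:angle} give
\begin{equation}\label{eq:first}
\begin{split}
\sumstar_\chi L(\chi)M(\chi)^2&=zq\big(1+O(\ell^{-1/2})+o(1)\big),\\
\sumstar_\chi L(\chi)|M(\chi)|^2&=zq\big(O(\ell^{-1/2})+o(1)\big),
\end{split}
\end{equation}
where the $O$-constants are absolute. Since $|A_fA_g|=|L||M|^2$, we conclude that
\[
2\sum_{\chi\in S_\pm}|A_fA_g|=\sumstar_\chi(|L|\pm L)|M|^2\ge\Big|\sumstar_\chi LM^2\Big|-\Big|\sumstar_\chi L|M|^2\Big|\ge\frac{|z|q}2,
\]
once $\ell$, and then $q$, is large enough.
\end{proof}

\begin{remark}\label{rem:minus}
If $\eps(f)\eps(g)=-1$, the plus signs in \eqref{eq:identities} become minus signs and \eqref{eq:first} is unchanged. Proposition \ref{prop1} and the three theorems then follow for the real numbers $iL(\chi)$.
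\end{remark}

\begin{proof}[Proof of Proposition \ref{prop2}]
We show more generally that, for any polynomial $R$ of height at most $q^\eta$,
\begin{equation}\label{eq:weighted}
\sumstar_\chi|A_h(\chi)|^2R(\chi)\ll q\big(1+\E|R|^2\big)^{1/2}.
\end{equation}
The proposition is the case $R=1$.

Apply Lemma \ref{lem:transfer} with $k=h$ to $|M_h|^4R$, which has height at most $q^{5\eta}\le q^{1/1000}$. Write the residue as an integral over the circle $|s|=1/\log q$. On this circle $q^{2s}\Phi(s)\ll1$, $Z(s)\ll\log q$, and $p^{-2s}=1+O(\log p/\log q)$ for $p\in I$. By \eqref{eq:Zp} and \eqref{eq:RS}, it follows that
\[
Z^I(s)\ll(\log q)\exp\Big(-\sum_{p\in I}\frac{\lambda_h(p)^2}p\Big)\ll\frac{\log q}{\log x}\ll1.
\]
Also $G(s,\overline X)=G(s,X)=F_h(s,X)\overline{F_h(\overline s,X)}$. The residue is therefore
\[
\ll\max_{|s|=1/\log q}\E\big|B_h(s)B_h(\overline s)R\big|\ll\big(\E|R|^2\big)^{1/2},
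\]
by H\"older's inequality and Lemma \ref{lem:model}. This proves \eqref{eq:weighted}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop3}]
We use Soundararajan's inequality \cite{S} in the general form proved by Chandee \cite[Theorem 2.1, with $\lambda=1$]{Cha}. If $L(s,f\otimes\chi)$ satisfies the Riemann Hypothesis and $e^2\le x\le q$, it gives
\[
\log|L_f(\chi)|\le\re\sum_{p^m\le x}\frac{(\alpha_{f,1}(p)^m+\alpha_{f,2}(p)^m)\chi(p^m)}{m\,p^{m/2}}\,w(p^m)+O\Big(\frac{\log q}{\log x}\Big),
\]
where $w(n)=n^{-1/\log x}(1-\log n/\log x)$. This is our only use of GRH.

For our $x$, the error term and the terms with $p\le\ell$ contribute $O(1)$. Write the rest of the sum as $P_f(\chi)+U(\chi)$. Then $U(X)=\sum_{n\le x}\beta(n)X(n)$ is supported on powers of primes in $I$, and
\[
\beta(p)=\frac{\lambda_f(p)(w(p)-1)}{\sqrt p}\ll\frac{\log p}{\sqrt p\log x},\qquad|\beta(p^m)|\le p^{-m/2}\quad(m\ge2).
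\]
In particular $\E|U|^2=\sum_n|\beta(n)|^2\ll1$.

Now add the logarithm of \eqref{eq:key}. The term $\re P_f$ cancels, so there is a constant $C$ such that, for every primitive $\chi$,
\[
\log|A_f(\chi)|\le R(\chi),\qquad\text{where}\quad R=\re U+Q_f+C
\]
and $\log0=-\infty$. The polynomial $R$ has height at most $x^3\le q^\eta$, and $\E|R|^2\ll1$ by \eqref{eq:Q}. Since $t^2\log^+t\le1+t^2\log t$ for $t>0$, we deduce from \eqref{eq:weighted} that
\[
\sumstar_\chi|A_f(\chi)|^2\log^+|A_f(\chi)|\le q+\sumstar_\chi|A_f(\chi)|^2R(\chi)\ll q.\qedhere
\]
\end{proof}

\begin{thebibliography}{BELP26}

\bibitem[BFK$^+$23]{BFK} V. Blomer, \'E. Fouvry, E. Kowalski, Ph. Michel, D. Mili\'cevi\'c and W. Sawin, \emph{The second moment theory of families of $L$-functions: the case of twisted Hecke $L$-functions}, Mem. Amer. Math. Soc. \textbf{282} (2023), no. 1394; arXiv:1804.01450.

\bibitem[BH08]{BH} V. Blomer and G. Harcos, \emph{Hybrid bounds for twisted $L$-functions}, J. Reine Angew. Math. \textbf{621} (2008), 53--79; addendum, \textbf{694} (2014), 241--244.

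\bibitem[BELP21]{BELP1} H. M. Bui, N. Evans, S. Lester and K. Pratt, \emph{Weighted central limit theorems for central values of $L$-functions}, arXiv:2109.06829.

\bibitem[BELP26]{BELP2} H. M. Bui, N. Evans, S. Lester and K. Pratt, \emph{The signs of products of central $L$-values of twists of modular forms}, arXiv preprint, November 2026.

\bibitem[Cha09]{Cha} V. Chandee, \emph{Explicit upper bounds for $L$-functions on the critical line}, Proc. Amer. Math. Soc. \textbf{137} (2009), 4049--4063; arXiv:0906.4177.

\bibitem[Chi02]{Chi} G. Chinta, \emph{Analytic ranks of elliptic curves over cyclotomic fields}, J. Reine Angew. Math. \textbf{544} (2002), 13--24.

\bibitem[Faz21]{F} A. Fazzari, \emph{A weighted central limit theorem for $\log|\zeta(1/2+it)|$}, Mathematika \textbf{67} (2021), 324--341.

\bibitem[GI17]{GI} S. M. Gonek and A. Ivi\'c, \emph{On the distribution of positive and negative values of Hardy's $Z$-function}, J. Number Theory \textbf{174} (2017), 189--201.

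\bibitem[Har13]{H} A. J. Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.

\bibitem[IK04]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem[LR21]{LR} S. Lester and M. Radziwi{\l}{\l}, \emph{Signs of Fourier coefficients of half-integral weight modular forms}, Math. Ann. \textbf{379} (2021), 1553--1604.

\bibitem[Rad12]{R} M. Radziwi{\l}{\l}, \emph{The $4.36$th moment of the Riemann zeta-function}, Int. Math. Res. Not. (2012), no. 18, 4245--4259; arXiv:1106.4806.

\bibitem[RS15]{RS} M. Radziwi{\l}{\l} and K. Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. \textbf{202} (2015), 1029--1068.

\bibitem[Sha81]{Sh} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. \textbf{103} (1981), 297--355.

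\bibitem[Sou09]{S} K. Soundararajan, \emph{Moments of the Riemann zeta function}, Ann. of Math. (2) \textbf{170} (2009), 981--993.

\end{thebibliography}

\end{document}
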